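\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\jj}{\mathfrak j}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}

\title{Simple Finite Jordan Pseudoalgebras and Pseudo-superalgebras\\
over Arbitrary Cocommutative Hopf Algebras}
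\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any cocommutative Hopf algebra over an algebraically closed field of characteristic different from~$2$. We show that the simple finite Jordan $H$-pseudoalgebras are exactly the algebras of invariants $(\Cur\jj)^K$, where $K\subseteq H$ is a finite-dimensional Hopf subalgebra acting on a simple finite-dimensional Jordan algebra~$\jj$. In characteristic zero we also classify the simple finite Jordan pseudo-superalgebras over every such~$H$. For $H=U(\hh)$ this settles the case left open by Kac and Retakh.
\end{abstract}

\section{Introduction}

Pseudoalgebras over a cocommutative Hopf algebra $H$ were introduced by Bakalov, D'Andrea and Kac \cite{BDK}. They are ordinary algebras when $H$ is the ground field $\Bbbk$, and conformal algebras when $H=\Bbbk[\partial]$. Their structure theory is mainly concerned with finite pseudoalgebras, those that are finitely generated as $H$-modules. Over $\mathbb C$, the simple finite Lie conformal algebras were found in \cite{DK}, and the simple finite Lie pseudoalgebras over $U(\hh)$, $\dim\hh<\infty$, in \cite{BDK}.

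Zelmanov \cite{Z} proved that every simple finite Jordan conformal algebra is a current algebra. Kolesnikov \cite{Kol} extended this to $H=U(\hh)$, where $\hh$ is a finite-dimensional complex Lie algebra. He also treated $H=U(\hh)\#\mathbb C[G]$, assuming that the pseudoalgebra is finitely generated over $U(\hh)$. His proof passes to Lie pseudoalgebras by the Tits--Kantor--Koecher construction, and so inherits the hypotheses of the classification in~\cite{BDK}.

Kac and Retakh \cite{KR} classified the simple finite Jordan conformal superalgebras; the dual objects are written out in \cite{BL2}. For $H=U(\hh)$ with $\dim\hh<\infty$ they determined the possible annihilation algebras \cite[Theorem~3.3]{KR}, but postponed the classification of the pseudo-superalgebras themselves. We know of no later treatment of that problem.

In this paper we put no restriction on $H$, and we require finite generation only over~$H$. The field is algebraically closed. In every characteristic other than $2$, the simple finite Jordan pseudoalgebras turn out to be the algebras of invariants $(\Cur\jj)^K$, where $K$ is a finite-dimensional Hopf subalgebra of $H$ acting on a simple finite-dimensional Jordan algebra $\jj$ (Theorem~\ref{thmA}). The pair $(K,\jj)$ is unique up to conjugation. In characteristic zero we classify the simple finite Jordan pseudo-superalgebras as well (Theorem~\ref{thmB}). They are built from the finite-dimensional simple Jordan superalgebras, the two exceptional conformal superalgebras of \cite{KR}, and a family $J_n(r,s)$ indexed by an integer $n\ge0$ and a primitive Lie pseudoalgebra of rank one. Characteristic $2$, and superalgebras in positive characteristic, are not covered.

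We replace a pseudoalgebra by its dual coalgebra, extending a duality known for free modules \cite{BDK,BL1}. We then find a simple subcoalgebra and recover the pseudoalgebra from it and its stabilizer in~$H$. This step follows the pattern of the theorems of Blattner \cite{Bl}, Block \cite{Block} and Guillemin \cite{G}; for stabilizers in Hopf algebras compare \cite{Sch1}. The proof of Theorem~\ref{thmA} uses no classification result. The proof of Theorem~\ref{thmB} uses the Cantarini--Kac list of simple linearly compact Jordan superalgebras \cite{CK} and two results of~\cite{KR}, all stated below.

Section~\ref{sec2} fixes notation and sets up the duality. Section~\ref{sec3} contains the reduction to the stabilizer, which does not depend on the Jordan identity. Jordan pseudoalgebras are classified in Section~\ref{sec4}, and Jordan pseudo-superalgebras in Section~\ref{sec5}.

\section{Preliminaries on Hopf algebras and pseudoalgebras}\label{sec2}

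\subsection{Hopf algebras}

The field $\Bbbk$ is algebraically closed, $\operatorname{char}\Bbbk\ne2$, and $H$ is a cocommutative Hopf algebra over~$\Bbbk$. Thus $H$ is pointed; its group of group-like elements is denoted by~$G$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, and $S$, $\varepsilon$ are the antipode and the counit. The space $H^{\otimes n}$ is a free right $H$-module via the coproduct. The dual algebra $X=H^*$ carries commuting actions
\[
(hx)(f)=x(fh),\qquad (xh)(f)=x(hf).
\]
They differ from those of \cite{BDK} by the antipode.

For a Hopf subalgebra $K\subseteq H$, put $K^+=K\cap\ker\varepsilon$ and $\bar H=H/K^+H$. Let $\pi:H\to\bar H$ be the projection and $\rho=(\id\otimes\pi)\Delta$. The coalgebra $\bar H$ is pointed and cocommutative, and its group-like elements are the $\bar g=\pi(g)$, $g\in G$. We use three known facts.

\begin{itemize}
\item[(H1)] There is an isomorphism $H\simeq K\otimes\bar H$ of left $K$-modules and right $\bar H$-comodules which sends $1$ to $1\otimes\bar1$ (the normal basis theorem for pointed Hopf algebras \cite{Ma,Sch2}). In particular, $H$ is a free left and right $K$-module.
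\item[(H2)] If $K$ has a non-zero finite-dimensional right ideal, then $\dim K<\infty$ \cite{Sw}. If $\dim K<\infty$, then $K$ is a Frobenius algebra with a Frobenius form $\lambda\in K^*$ such that $k_{(1)}\lambda(k_{(2)})=\lambda(k)1$ \cite{LS}.
\item[(H3)] In characteristic zero, $H=U(\hh)\#\Bbbk[G]$, where $\hh$ is the Lie algebra of primitive elements \cite[Section~5.6]{Mo}. Hence $K=U(\dd)\#\Bbbk[\Gamma]$ for a subalgebra $\dd\subseteq\hh$ and a subgroup $\Gamma\subseteq G$ normalizing~$\dd$.
\end{itemize}

\subsection{Pseudoalgebras}

To treat algebras and superalgebras together, we take all modules to be $\mathbb Z_2$-graded, with $H$ even. Products and coproducts are even, and submodules, ideals and subcoalgebras are graded. Identities carry the usual signs. The prefix ``super'' is omitted until Section~\ref{sec4}.

An \emph{$H$-pseudoalgebra} is a left $H$-module $P$ with an $(H\otimes H)$-linear map
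\[
*:P\otimes P\to(H\otimes H)\otimes_HP .
\]
There is a unique expression $a*b=\sum_i(h_i\otimes1)\otimes_Hc_i$, where $\{h_i\}$ is a basis of~$H$. The elements
\[
a\circ_xb=\sum_ix(h_i)c_i,\qquad x\in X,
\]
are the \emph{Fourier coefficients} of $a*b$. An \emph{ideal} is a submodule $I$ containing $a\circ_xb$ whenever $a\in I$ or $b\in I$. We call $P$ \emph{simple} if $P*P\neq0$ and its only ideals are $0$ and~$P$.

A product of $n$ elements lies in $H^{\otimes n}\otimes_HP$. A multilinear identity is read in $P$ after permuting the factors of $H^{\otimes n}$ in each term so that the $i$th factor belongs to the $i$th variable \cite{BDK,Kol}. As in \cite{Kol}, an algebra or a pseudoalgebra is called \emph{Jordan} if it satisfies
\begin{equation}\label{jordan}
\begin{gathered}
ab=ba,\\
a(b(cd))+c(b(ad))+(b(ca))d=(ab)(cd)+(ac)(bd)+(cb)(ad).
\end{gathered}
\end{equation}
For characteristic $3$ see Remark~\ref{char3}.

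If $P'$ is a pseudoalgebra over a Hopf subalgebra $K$, its pseudoproduct extends by bilinearity to the \emph{current pseudoalgebra} $\Cur_K^HP'=H\otimes_KP'$. For an ordinary algebra $\jj$ we write $\Cur\jj=\Cur_\Bbbk^H\jj=H\otimes\jj$.

\subsection{Dual coalgebras}

An \emph{$H$-coalgebra} is a right $H$-module $E$ with a linear map $\delta:E\to E\otimes E$, written $\delta(e)=e'\otimes e''$, such that $\delta(eh)=\delta(e)\Delta(h)$. Neither coassociativity nor a counit is required. Its dual $E^*$ is a linearly compact $H$-module algebra, with $(uv)(e)=u(e')v(e'')$ and $(hu)(e)=u(eh)$. Subcoalgebras of $E$ correspond to closed ideals of~$E^*$. An \emph{$H$-subcoalgebra} is a subcoalgebra which is also a submodule.

For a left $H$-module $P$ and a right $H$-module $E$, put $P^\vee=\Hom_H(P,H)$ and $E^\vee=\Hom_H(E,H)$. In both cases we write the pairing as $\langle a,e\rangle\in H$, so that $\langle ha,ef\rangle=h\langle a,e\rangle f$. It extends to $H^{\otimes n}\otimes_HP$ by $\langle F\otimes_Ha,e\rangle=F\cdot\langle a,e\rangle$. Consider the relation
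\begin{equation}\label{dual}
\langle a*b,e\rangle=\langle a,e'\rangle\otimes\langle b,e''\rangle .
\end{equation}

\begin{lemma}\label{duality}
If $P$ is a finite pseudoalgebra, then \eqref{dual} makes $P^\vee$ an $H$-coalgebra, and $(P^\vee)^*$ satisfies the multilinear identities of~$P$. If $E$ is a finitely generated $H$-coalgebra, then \eqref{dual} makes $E^\vee$ a pseudoalgebra satisfying the multilinear identities of~$E^*$.
\end{lemma}

\begin{proof}
Since $P$ is finitely generated, $\Hom_H(P,V\otimes H)=V\otimes P^\vee$ for every vector space~$V$. Applying this repeatedly gives $(P^\vee)^{\otimes n}=\Hom_{H^{\otimes n}}(P^{\otimes n},H^{\otimes n})$. Likewise, $H^{\otimes n}\otimes_HE^\vee=\Hom_H(E,H^{\otimes n})$, because $H^{\otimes n}$ is free. For $n=2$ these equalities show that \eqref{dual} defines $\delta$ and $*$, respectively. By induction on the length of a non-associative monomial $t$,
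\[
\langle t(a_1,\dots,a_n),e\rangle=\langle a_1\otimes\dots\otimes a_n,\delta_t(e)\rangle,
\]
where $\delta_t$ is the corresponding iterate of~$\delta$. The same two equalities now give the statements about identities.
\end{proof}

Suppose that $P=H\otimes W$ with $\dim W<\infty$, and that $a*b=\sum(f_i\otimes g_i)\otimes_Hc_i$ for $a,b,c_i\in W$. Then $P=(P^\vee)^\vee$, and $(P^\vee)^*$ is the \emph{annihilation algebra} $X\otimes W$. Here $H$ acts on $X$ from the left, and
\begin{equation}\label{ann}
(x\otimes a)(y\otimes b)=\sum(xf_i)(yg_i)\otimes c_i .
\end{equation}

Let $E$ be an $H$-coalgebra, $b\in\Hom_H(E,H)$ and $u\in E^*$. Define $\tau_b:E\to E\otimes H$ and $u\cdot b\in\Hom_H(E,H)$ by
\begin{equation}\label{tau}
\tau_b(e)=e'S(\beta_{(1)})\otimes\beta_{(2)},\quad\text{where }\beta=\langle b,e''\rangle,
\qquad u\cdot b=(u\otimes\id)\tau_b .
\end{equation}

\begin{lemma}\label{action}
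Let $P$ be a finite pseudoalgebra, $E\subseteq P^\vee$ an $H$-subcoalgebra, and $b\in P$. For $x\in X$ and $a\in P$, define $u_{x,a}\in E^*$ by $u_{x,a}(e)=x(\langle a,e\rangle)$. Then the $u_{x,a}$ span $E^*$, and $u_{x,a}\cdot b=a\circ_xb$ as maps $E\to H$. Moreover, $\tau_b(E)\subseteq V\otimes H$ for some finite-dimensional $V\subseteq E$.
\end{lemma}

\begin{proof}
Generators $a_1,\dots,a_n$ of $P$ give an embedding $E\subseteq H^n$, so the $u_{x,a_j}$ span~$E^*$. Write $a*b=\sum(h_i\otimes1)\otimes_Hc_i$ and apply $f\otimes h\mapsto fS(h_{(1)})\otimes h_{(2)}$ to \eqref{dual}. We get
\[
\sum h_i\otimes\langle c_i,e\rangle=(\langle a,\cdot\rangle\otimes\id)\tau_b(e).
\]
This proves the formula for $a\circ_xb$. Let $W$ be the span of the finitely many $h_i$ that occur in $a_1*b,\dots,a_n*b$. Then $V=E\cap W^n$ has the required property.
\end{proof}

From now on all pseudoalgebras, and the dual algebras of all $H$-coalgebras, are commutative. For such a coalgebra $C$, let $M(C)$ be the free associative algebra on the space $C^*$ and one more generator~$\sigma$. It acts on $C$: the element $u\in C^*$ acts by $R_u(e)=u(e')e''$, and $\sigma$ acts as the parity operator. By commutativity, the subcoalgebras of $C$ are exactly its $M(C)$-submodules. A coalgebra $D$ is \emph{simple} if $\delta\ne0$ and its only subcoalgebras are $0$ and~$D$. This means that $D^*$ is a simple linearly compact algebra.

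\begin{lemma}\label{simpledual}
Let $P$ be a simple finite pseudoalgebra. Then $P^\vee\neq0$, and every minimal non-zero subcoalgebra of $P^\vee$ is simple. For every non-zero $H$-subcoalgebra $E\subseteq P^\vee$, the map $P\to\Hom_H(E,H)$ is injective.
\end{lemma}

\begin{proof}
For a suitable $b$, the map $a\mapsto a*b$ is a non-zero homomorphism from $P$ to the free module $H\otimes P$. Hence $P^\vee\ne0$. The Fourier coefficients generate a non-zero ideal, so they generate the module~$P$. By \eqref{dual}, an element of $\ker\delta$ vanishes on all of them. Thus $\delta$ is injective, and minimal subcoalgebras are simple. Finally, \eqref{dual} shows that $\{a\in P\mid\langle a,E\rangle=0\}$ is an ideal. It is proper, and therefore zero.
\end{proof}

\section{Induced coalgebras and simple pseudoalgebras}\label{sec3}

\begin{lemma}\label{schur}
If $D$ is a simple subcoalgebra of $C$, then every $M(C)$-linear map $\psi:D\to C$ is a scalar multiple of the inclusion.
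\end{lemma}

\begin{proof}
The map $\psi$ is even and $\delta\psi=(\id\otimes\psi)\delta$. By commutativity, $\delta\psi=(\psi\otimes\id)\delta$ as well. Choose $d\in D$ with $\delta(d)=\sum p_i\otimes q_i\neq0$, where the $q_i$ are linearly independent. From $\sum\psi(p_i)\otimes q_i=\sum p_i\otimes\psi(q_i)$ we see that $\psi$ preserves the span of the~$p_i$. So $\psi$ has an eigenvector in~$D$, and the corresponding eigenspace is a non-zero submodule of~$D$.
\end{proof}

Let $D$ be a simple subcoalgebra of an $H$-coalgebra~$C$. Its \emph{stabilizer} $\St(D)$ is the sum of all subcoalgebras $V\subseteq H$ with $DV\subseteq D$. This is a subbialgebra. If $g\in G\cap\St(D)$, then $Dg$ is a non-zero subcoalgebra of $D$, so $Dg=D$ and $g^{-1}\in\St(D)$. A pointed bialgebra whose group-like elements are invertible has an antipode \cite[Lemma~5.2.10]{Mo}. Hence $\St(D)$ is a Hopf subalgebra.

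Conversely, let $K\subseteq H$ be a Hopf subalgebra and $D$ a simple $K$-coalgebra. The module $E=D\otimes_KH$ is an $H$-coalgebra and a right $\bar H$-comodule, with
\[
\delta(d\otimes h)=(d'\otimes h_{(1)})\otimes(d''\otimes h_{(2)}),\qquad
\rho(d\otimes h)=(d\otimes h_{(1)})\otimes\pi(h_{(2)}).
\]
By (H1), $E\simeq D\otimes\bar H$ as a comodule. So we may identify $D$ with $D\otimes1$, and
\begin{equation}\label{coinv}
\{e\in E\mid\rho(e)=e\otimes\bar g\}=Dg,\qquad g\in G .
\end{equation}

\begin{lemma}\label{induced}
{\rm(i)} Let $\phi:E\to C$ be a homomorphism of $H$-coalgebras which is injective on $D$, and let $M=M(C)$ act on $E$ through $\phi^*$. Then every non-zero $M$-submodule of $E$ contains a submodule isomorphic to some $Dg$.

{\rm(ii)} The simple subcoalgebras of $E$ are the $Dg$, $g\in G$. The only $H$-subcoalgebras of $E$ are $0$ and $E$, and $\St(D)=K$.
\end{lemma}

\begin{proof}
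(i) The maps $\phi$ and $\rho$ are $M$-linear, where $M$ acts on the first factor of $E\otimes\bar H$. Each $Dg$ is an irreducible $M$-module. Let $\bar H_n$ be the coradical filtration of $\bar H$, and put $E_n=\rho^{-1}(E\otimes\bar H_n)\simeq D\otimes\bar H_n$. These submodules exhaust $E$, and $E_0$ is the sum of the~$Dg$. The map $\rho$ embeds $E_n/E_{n-1}$ into the semisimple module $E_0\otimes(\bar H_n/\bar H_{n-1})$. Given a submodule $N\ne0$, take the least $n$ with $N\cap E_n\ne0$. Then $N\cap E_n$ embeds into that semisimple module, and the claim follows.

(ii) By (i) with $\phi=\id$ and Lemma~\ref{schur}, every non-zero subcoalgebra of $E$ contains some $Dg$. This gives the first two statements. For $h\in\St(D)$ and $d\in D$, relation \eqref{coinv} gives $dh_{(1)}\otimes\pi(h_{(2)})=dh\otimes\bar1$. Apply this to $h_{(1)}$ in place of $h$, and multiply the first factor by $S(h_{(2)})$. We get $\pi(h)=\varepsilon(h)\bar1$ for all $h\in\St(D)$. Therefore $\rho(h)=h\otimes\bar1$, and $h\in K$ by~(H1).
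\end{proof}

\begin{proposition}\label{inject}
Let $D$ be a simple subcoalgebra of an $H$-coalgebra $C$, and let $K=\St(D)$. Then the map $\phi:E=D\otimes_KH\to C$, $d\otimes h\mapsto dh$, is injective.
\end{proposition}

\begin{proof}
Put $M=M(C)$ and $\Omega=\Hom_M(D,E)$, and let $\iota\in\Omega$ be the inclusion. We first show that $\Omega=\Bbbk\iota$.

Since $D$ is a cyclic $M$-module, composition with $\rho$ makes $\Omega$ an $\bar H$-comodule. By \eqref{coinv}, a simple subcomodule is spanned by a map $D\to Dg$. Lemma~\ref{schur}, applied to its composition with $\phi$, shows that $Dg=D$ in $C$. Hence $g\in K$ and the map is a multiple of~$\iota$. So the socle of $\Omega$ is $\Bbbk\iota$. As $\bar H$ is cocommutative, $\Omega$ splits along the irreducible components of $\bar H$, and only the component of $\bar1$ can occur.

Suppose that $\Omega\neq\Bbbk\iota$. Then $\Omega/\Bbbk\iota$ has a non-zero coinvariant, so there is $\psi\in\Omega$ with
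\[
\rho\psi=\psi\otimes\bar1+\iota\otimes\zeta,\qquad \zeta\ne0 .
\]
Coassociativity gives $\Delta(\zeta)=\zeta\otimes\bar1+\bar1\otimes\zeta$. Let $h\in H$ correspond to $1\otimes\zeta$ under~(H1). Then $h\notin K$ and $\rho(h)=h\otimes\bar1+1\otimes\zeta$. By \eqref{coinv}, $d\otimes h-\psi(d)\in D$ for every $d\in D$. Since $\phi\psi(D)\subseteq D$ by Lemma~\ref{schur}, it follows that $Dh\subseteq D$ in~$C$. The space
\[
W=K+Kh=\rho^{-1}\bigl(H\otimes(\Bbbk\bar1+\Bbbk\zeta)\bigr)
\]
satisfies $\Delta(W)\subseteq H\otimes W$, so it is a subcoalgebra by cocommutativity. As $DW\subseteq D$, we obtain $W\subseteq K$, a contradiction.

Now suppose that $\ker\phi\ne0$. By Lemma~\ref{induced}(i), it contains an $M$-submodule isomorphic to some $Dg$. Multiplication by $g^{-1}$ is an automorphism of both coalgebras $E$ and $C$, and it commutes with~$\phi$. Hence $\ker\phi$ also contains a submodule isomorphic to~$D$. This contradicts $\Omega=\Bbbk\iota$.
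\end{proof}

\begin{proposition}\label{embed}
Let $P$ be a finite pseudoalgebra, $D\subseteq P^\vee$ a simple subcoalgebra, and $K=\St(D)$. Then $D$ embeds into a finitely generated free right $K$-module.
\end{proposition}

\begin{proof}
By Proposition~\ref{inject}, we may identify $DH\subseteq P^\vee$ with $E=D\otimes_KH$. Fix $b\in P$ and choose $V$ as in Lemma~\ref{action}. There is a finite-dimensional subcoalgebra $\bar V\subseteq\bar H$ with $\rho(V)\subseteq E\otimes\bar V$. For $d\in D$ and $\beta=\langle b,d''\rangle$ we have
\[
(\rho\otimes\id)\tau_b(d)=d'S(\beta_{(1)})\otimes\pi S(\beta_{(2)})\otimes\beta_{(3)}\in E\otimes\bar V\otimes H .
\]
The map $e\otimes v\otimes h\mapsto eh_{(1)}\otimes v\otimes h_{(2)}$ takes this element to
\[
d'\otimes\pi S(\beta_{(1)})\otimes\beta_{(2)}\in D\otimes\bar V\otimes H .
\]
The elements $R_u(d)$ span $D$, because $D$ is simple. Hence $\rho(S(\beta))\in H\otimes\bar V$ for every $\beta\in\langle b,D\rangle$. By (H1), $\rho^{-1}(H\otimes\bar V)\simeq K\otimes\bar V$. Applying $S$, we see that $\langle b,D\rangle$ lies in a finitely generated free right $K$-submodule of~$H$. It remains to let $b$ run over a finite generating set of~$P$.
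\end{proof}

\begin{definition}\label{adm}
Let $K\subseteq H$ be a Hopf subalgebra, $D$ a simple $K$-coalgebra, and $\jj=D^*$. The pair $(K,\jj)$ is \emph{admissible} if one of the following conditions holds:
\begin{itemize}
\item[(a)] $K$ and $\jj$ are finite-dimensional;
\item[(b)] $D$ is a finitely generated projective $K$-module, and $\jj_{\bar0}$ has an identity element $e_0$ such that multiplication by $e_0$ is invertible on~$\jj$.
\end{itemize}
For an admissible pair, put
\[
P(K,\jj)=(D\otimes_KH)^\vee=\Hom_K(D,H).
\]
Pairs $(K,\jj)$ and $(K',\jj')$ are \emph{conjugate} if there are $g\in G$ and an isomorphism $f:\jj\to\jj'$ of topological algebras such that $K'=gKg^{-1}$ and $f(ka)=(gkg^{-1})f(a)$.
\end{definition}

\begin{proposition}\label{main}
{\rm(i)} For an admissible pair, $P(K,\jj)$ is a simple finite pseudoalgebra, and $P(K,\jj)^\vee=D\otimes_KH$. It is Jordan if $\jj$ is Jordan.

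{\rm(ii)} Two admissible pairs give isomorphic pseudoalgebras if and only if they are conjugate.

{\rm(iii)} Let $P$ be a simple finite pseudoalgebra and $D\subseteq P^\vee$ a simple subcoalgebra. If the pair $(\St(D),D^*)$ is admissible, then $P\simeq P(\St(D),D^*)$.
\end{proposition}

\begin{proof}
(i) Put $E=D\otimes_KH$, $Q=E^\vee$ and $Q_0=\Hom_K(D,K)$. In both cases $D$ is reflexive and $Q_0$ is finitely generated; in case (a) this holds because $K$ is Frobenius. Since $H$ is free over $K$, we get $Q=H\otimes_KQ_0$ and $Q^\vee=E$. Also, $E^*$ is a subalgebra of $(D\otimes H)^*=X\mathbin{\hat\otimes}\jj$, so $Q$ is Jordan whenever $\jj$ is.

We claim that $Q_0$ is spanned by the elements $u\cdot b$ with $u\in E^*$ and $b\in Q_0$. By \eqref{tau}, such an element lies in $Q_0$ and depends only on $u|_D\in\jj$. In case (a), the map $b\mapsto\lambda\circ b$ is a bijection $Q_0\to\jj$. By (H2) and \eqref{tau}, it takes $u\cdot b$ to the product of $u|_D$ and $\lambda\circ b$. So the claim follows from $\jj^2=\jj$. In case (b), we have
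\[
ke_0=(ke_0)e_0=k_{(1)}\bigl(e_0\,(S(k_{(2)})e_0)\bigr)=\varepsilon(k)e_0,\qquad k\in K .
\]
Hence $R_{e_0}$ is an automorphism of the $K$-module $D$, and $e_0\cdot b=b\circ R_{e_0}$. The claim follows again. In particular, $Q*Q\ne0$ by Lemma~\ref{action}.

Let $I\neq0$ be an ideal of~$Q$. By \eqref{dual}, $\{e\in E\mid\langle I,e\rangle=0\}$ is a proper $H$-subcoalgebra of~$E$. It is zero by Lemma~\ref{induced}(ii). So the functionals $u_{x,a}$ with $a\in I$ span the dual of every finite-dimensional subspace of~$E$. By Lemma~\ref{action}, each $u\cdot b$ with $u\in E^*$ and $b\in Q$ is therefore a sum of elements $a\circ_xb$ with $a\in I$. Thus $I\supseteq Q_0$, and $I=Q$.

(ii) The pseudoalgebra $Q$ and the $H$-coalgebra $E$ determine each other. By Lemma~\ref{induced}(ii), the simple subcoalgebras of $E$ are the $Dg$, with stabilizers $g^{-1}Kg$. Moreover, $E\simeq Dg\otimes_{g^{-1}Kg}H$ for each~$g$. This proves both implications.

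(iii) Put $K=\St(D)$. By Proposition~\ref{inject}, $E=DH\simeq D\otimes_KH$. By Lemma~\ref{simpledual} and \eqref{dual}, $P$ is a subalgebra of $Q=E^\vee$. Lemma~\ref{action} for $Q$ shows that $a\circ_xb\in E^*\cdot b$ for $a\in Q$ and $b\in P$. The same lemma for $P$ shows that $E^*\cdot b\subseteq P$. Hence $P$ is a non-zero ideal of $Q$, and $P=Q$ by~(i).
\end{proof}

\section{Structure of simple Jordan pseudoalgebras}\label{sec4}

In this section all odd parts are zero. If $K\subseteq H$ is a Hopf subalgebra and $\jj$ is a left $K$-module algebra, put
\[
(\Cur\jj)^K=\Bigl\{\sum h_i\otimes a_i\in H\otimes\jj\ \Bigm|\ \sum h_ik\otimes a_i=\sum h_i\otimes ka_i\ \text{ for all }k\in K\Bigr\}.
\]

\begin{theorem}\label{thmA}
Let $H$ be any cocommutative Hopf algebra over an algebraically closed field of characteristic different from~$2$. The simple finite Jordan $H$-pseudoalgebras are, up to isomorphism, exactly the subalgebras $(\Cur\jj)^K\subseteq\Cur\jj$, where $K$ is a finite-dimensional Hopf subalgebra of $H$, and $\jj$ is a simple finite-dimensional Jordan algebra with a $K$-module algebra structure. Two of them are isomorphic if and only if the pairs $(K,\jj)$ are conjugate.
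\end{theorem}

The next lemma is due to Anquela, Cort\'es and Montaner \cite{ACM}. We include a proof to show that the identities \eqref{jordan} suffice.

\begin{lemma}\label{locfin}
If $C^*$ is a Jordan algebra, then every element of the coalgebra $C$ lies in a finite-dimensional subcoalgebra.
\end{lemma}

\begin{proof}
Fix $e\in C$. Let $C_n$ be the span of the elements $R_{u_l}\cdots R_{u_1}e$ with $0\le l\le n$. By induction, $\dim C_n<\infty$. The space $T=\{u\in C^*\mid R_ue=0\}$ has finite codimension, say~$q$. By \eqref{jordan}, $R_aR_bR_c+R_cR_bR_a$ is a combination of products of at most two operators~$R_u$. So, modulo $C_{n-1}$, the element $R_{u_n}\cdots R_{u_1}e$ is an alternating function of $u_1,u_3,u_5,\dots$. It vanishes for $u_1\in T$, and hence vanishes identically for $n=2q+1$. Thus $C_{2q+1}=C_{2q}$ is a subcoalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
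Let $K$ and $\jj$ be as in the statement, and let $D=\jj^*$. The pair $(K,\jj)$ is admissible. The surjection of coalgebras $D\otimes H\to D\otimes_KH$ identifies $P(K,\jj)$ with the subalgebra $(\Cur\jj)^K$ of $(D\otimes H)^\vee=\Cur\jj$. By Proposition~\ref{main}(i),(ii), it remains to show that every simple finite Jordan pseudoalgebra $J$ has this form.

By Lemmas~\ref{duality}, \ref{simpledual} and~\ref{locfin}, $J^\vee$ contains a finite-dimensional simple subcoalgebra $D$, and $\jj=D^*$ is Jordan. Put $K=\St(D)$. By Proposition~\ref{embed}, some $K$-linear map $D\to K$ is non-zero. Its image is a finite-dimensional right ideal, so $\dim K<\infty$ by~(H2). Now apply Proposition~\ref{main}(iii).
\end{proof}

\begin{corollary}
All simple finite Jordan $H$-pseudoalgebras have the form $\Cur\jj$ if and only if $\Bbbk$ is the only finite-dimensional Hopf subalgebra of~$H$. This holds for $H=U(\hh)$, where $\hh$ is a Lie algebra of any dimension and $\operatorname{char}\Bbbk\ne2$.
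\end{corollary}

\begin{proof}
If $K\neq\Bbbk$ is finite-dimensional, the pair $(K,\Bbbk)$ with the trivial action is not conjugate to any pair $(\Bbbk,\jj)$. The algebra $U(\hh)$ is a domain, so its only finite-dimensional subalgebra is~$\Bbbk$.
\end{proof}

\begin{remark}
In characteristic zero, $K=\Bbbk[\Gamma]$ for a finite subgroup $\Gamma\subseteq G$. As a module, $(\Cur\jj)^K\simeq H\otimes_K\jj$ is the direct sum of the $U(\hh)$-modules $U(\hh)g\otimes\jj$, $g\in G/\Gamma$, which $G$ permutes transitively. So it is finitely generated over $U(\hh)$ exactly when $G$ is finite. This case, with $\dim\hh<\infty$, is the one described in~\cite{Kol}.
\end{remark}

\begin{remark}\label{char3}
In characteristic $3$, \eqref{jordan} is weaker than the identity $(a^2b)a=a^2(ba)$. The algebra $(J^\vee)^*$ is a subalgebra of $X\otimes\jj$ and has $\jj$ as a quotient, so it satisfies this identity if and only if $\jj$ does. Hence Theorem~\ref{thmA} also holds if the stronger identity is required of $(J^\vee)^*$ and of~$\jj$.
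\end{remark}

\section{Structure of simple Jordan pseudo-superalgebras}\label{sec5}

In this section $\operatorname{char}\Bbbk=0$, so $H=U(\hh)\#\Bbbk[G]$. Both $\hh$ and $G$ are arbitrary. The parity of $a$ is denoted by~$|a|$.

\subsection{The list}

Let $\dd\ne0$ be a finite-dimensional Lie algebra, and put $U=U(\dd)$. Take $r\in\bigwedge^2\dd\subseteq\dd\otimes\dd$ and $s\in\dd$. We call $(r,s)$ a \emph{Jacobi pair on $\dd$} if the bracket
\[
[v*v]=(r+1\otimes s-s\otimes1)\otimes_Uv
\]
makes the free module $Uv$ a Lie pseudoalgebra, and $\dd$ is spanned by $s$ and the contractions of $r$ with elements of~$\dd^*$. These Lie pseudoalgebras are the primitive ones of types $H$ and $K$ in~\cite{BDK}.

Let $\Gr_n$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, $n\ge0$, with the Poisson bracket $\{a,b\}=(-1)^{|a|}\sum_l\partial_{\xi_l}a\,\partial_{\xi_l}b$. Let $\vartheta$ be an odd symbol. Define $J_n(r,s)$ as the module $U\otimes(\Gr_n\oplus\Gr_n\vartheta)$ with the following pseudoproduct. For $a,b\in\Gr_n$ of degrees $i,j$,
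\begin{equation}\label{Jn}
\begin{gathered}
a*b=(1\otimes1)\otimes_Uab,\qquad a*b\vartheta=(-1)^j\,a\vartheta*b=(1\otimes1)\otimes_Uab\vartheta,\\
a\vartheta*b\vartheta=(-1)^j\Bigl[\Bigl(r+\tfrac{1-i}2\,1\otimes s-\tfrac{1-j}2\,s\otimes1\Bigr)\otimes_Uab+(1\otimes1)\otimes_U\{a,b\}\Bigr].
\end{gathered}
\end{equation}
For $\dim\dd=1$ this gives the conformal superalgebra $J_n$ of~\cite{KR}. We also need the conformal superalgebras $JS_1$ and $JCK_4$ of \cite[Section~2]{KR}, which are free modules of ranks $2$ and~$8$.

Now let $\dd\subseteq\hh$ be a finite-dimensional subalgebra, possibly zero, and let $\Gamma\subseteq G$ be a finite subgroup normalizing it. An action of $\Gamma$ on a $U$-pseudo-superalgebra $Q$ by even maps is \emph{compatible} if
\[
\gamma(uq)=(\gamma u\gamma^{-1})\gamma q,\qquad
\gamma p*\gamma q=\bigl((\operatorname{Ad}\gamma\otimes\operatorname{Ad}\gamma)\otimes_U\gamma\bigr)(p*q).
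\]
In that case $\Gamma$ acts on $\Cur_U^HQ$ by $\gamma(h\otimes q)=h\gamma^{-1}\otimes\gamma q$.

\begin{theorem}\label{thmB}
Let $H=U(\hh)\#\Bbbk[G]$ be any cocommutative Hopf algebra over an algebraically closed field of characteristic zero. The simple finite Jordan $H$-pseudo-superalgebras are, up to isomorphism, exactly the algebras of invariants
\[
\bigl(\Cur_{U(\dd)}^HQ\bigr)^\Gamma .
\]
Here $\dd\subseteq\hh$ is a finite-dimensional subalgebra, $\Gamma\subseteq G$ is a finite subgroup normalizing $\dd$, and $Q$ is one of the following $U(\dd)$-pseudo-superalgebras, with a compatible action of~$\Gamma$:
\begin{enumerate}
\item[\rm(1)] $\dd=0$, and $Q$ is a simple finite-dimensional Jordan superalgebra;
\item[\rm(2)] $\dd\ne0$, and $Q=J_n(r,s)$, where $n\ge0$ and $(r,s)$ is a Jacobi pair on~$\dd$;
\item[\rm(3)] $\dim\dd=1$, and $Q=JS_1$ or $Q=JCK_4$.
\end{enumerate}
The triple $(\dd,\Gamma,Q)$ is unique up to conjugation by $G$ and $\Gamma$-equivariant isomorphism of~$Q$.
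\end{theorem}

For $H=U(\hh)$ the group $\Gamma$ is trivial, and the list consists of the algebras $\Cur_{U(\dd)}^{U(\hh)}Q$. The isomorphisms among the $J_n(r,s)$ are determined in Proposition~\ref{iso}.

\subsection{Linearly compact Jordan superalgebras}

Lemma~\ref{locfin} fails for superalgebras. We replace it by the following statement, whose proof combines the Tits construction \cite{T} with Guillemin's filtration~\cite{G}.

\begin{lemma}\label{maxideal}
Every non-zero linearly compact Jordan superalgebra $\mathcal A$ has a maximal proper closed ideal.
\end{lemma}

\begin{proof}
Let $L_a$ denote multiplication by~$a$. The map $a\otimes b\mapsto[L_a,L_b]$ extends by continuity to $\mathcal A\mathbin{\hat\otimes}\mathcal A$. Its image $\mathcal D$, with the quotient topology, is a linearly compact Lie superalgebra of derivations of $\mathcal A$ (cf.\ \cite[Section~2]{CK}). The Tits construction gives a linearly compact Lie superalgebra $\LL=(\mathfrak{sl}_2\otimes\mathcal A)\oplus\mathcal D$, in which
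\[
[p\otimes a,q\otimes b]=[p,q]\otimes ab+2\operatorname{tr}(pq)[L_a,L_b],\qquad [d,p\otimes a]=p\otimes d(a).
\]
The algebra $\mathfrak{sl}_2$ acts on $\LL$ by derivations. In this proof all subspaces of $\LL$ are closed, graded and $\mathfrak{sl}_2$-stable.

For an open subspace $V$, the set $V'=\{x\in V\mid[x,\LL]\subseteq V\}$ is an open subalgebra. So we can choose a maximal proper open subalgebra $\LL_0$. Put $\LL_{i+1}=\LL_i'$. The $\LL_i$ are open ideals of $\LL_0$, and $\LL_\infty=\bigcap\LL_i$ is the largest ideal of $\LL$ contained in~$\LL_0$.

Suppose that $\LL_\infty$ is not a maximal ideal, and take a proper ideal $\mathcal I\supsetneq\LL_\infty$. Then $\mathcal I+\LL_0=\LL$, so each $\mathcal I+\LL_i$ is an open ideal of~$\LL$. By linear compactness, $\bigcap(\mathcal I+\LL_i)=\mathcal I$. Hence one of these ideals is proper. It has finite codimension, so it lies in a maximal ideal. Thus in every case $\LL$ has a maximal ideal.

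This ideal has the form $(\mathfrak{sl}_2\otimes I)\oplus\mathcal D_0$, where $I$ is a closed ideal of $\mathcal A$ and $\mathcal D_0\mathcal A\subseteq I$. We have $I\ne\mathcal A$, because $\mathfrak{sl}_2\otimes\mathcal A$ generates a dense subalgebra. If $I'\supseteq I$ is a proper closed ideal of $\mathcal A$, then
\[
(\mathfrak{sl}_2\otimes I')\oplus\{d\in\mathcal D\mid d\mathcal A\subseteq I'\}
\]
is a proper ideal of $\LL$ containing the maximal one. Hence $I'=I$.
\end{proof}

We next describe the series $JP(m,n)$ of \cite{CK} in a form that does not depend on coordinates. Let $\OO=\Bbbk[[t_1,\dots,t_m]]$, $m\ge1$, with maximal ideal~$\mm$. A \emph{Jacobi structure} on $\OO$ consists of a bivector field $\Lambda$ and a vector field $s$ such that $\Lambda(x,y)+xs(y)-s(x)y$ is a Lie bracket. Equivalently,
\[
\{xz^k,yz^l\}=z^{k+l-2}\bigl(\Lambda(x,y)+\tfrac k2xs(y)-\tfrac l2s(x)y\bigr),\qquad x,y\in\OO,
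\]
is a Poisson bracket on $B=\OO[z,z^{-1}]$; this is the Poissonization of \cite{Li}. We grade $B$ by $B_k=\OO z^k$. Multiplying $z$ by a unit of $\OO$ changes $(\Lambda,s)$ conformally.

The structure is \emph{transitive} if $s$ and the fields $\Lambda(x,\cdot)$ span the tangent space at the origin. By the formal Darboux theorem for Jacobi structures (see \cite{Kir,Li}), all transitive structures on $\OO$ give isomorphic graded Poisson algebras~$B$. The standard structures are
\[
\Lambda=\sum\partial_{p_i}\wedge\partial_{q_i},\quad s=0\qquad(m\text{ even}),
\]
\[
\Lambda=\sum\partial_{p_i}\wedge\partial_{q_i}-\sum(p_i\partial_{p_i}+q_i\partial_{q_i})\wedge\partial_t,\quad s=2\partial_t\qquad(m\text{ odd}).
\]

Fix a transitive structure. Let $A=B\otimes\Gr_n$ be the tensor product of Poisson superalgebras, where the Grassmann generators are now called $\eta_1,\dots,\eta_n$ and have degree~$1$. The bracket of $A$ has degree~$-2$. The Kantor double $A\oplus A\theta$, with $\theta$ odd and
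\[
a\circ b=ab,\qquad a\circ b\theta=(-1)^{|b|}a\theta\circ b=ab\theta,\qquad a\theta\circ b\theta=(-1)^{|b|}\{a,b\},
\]
is a Jordan superalgebra \cite{Kan}. It has the subalgebra
\[
\jj(B,n)=A_0\oplus A_1\theta=\OO\otimes(\Gr_n\oplus\Gr_n\vartheta),\qquad \xi_l=z^{-1}\eta_l,\quad\vartheta=z\theta .
\]
For monomials $a,b$ of degrees $i,j$ in the $\xi_l$, we compute
\begin{equation}\label{JB}
xa\vartheta\circ yb\vartheta=(-1)^j\Bigl[\Bigl(\Lambda(x,y)+\tfrac{1-i}2xs(y)-\tfrac{1-j}2s(x)y\Bigr)ab+xy\{a,b\}\Bigr].
\end{equation}
For the standard structures this is the product of $JP(m,n)$ in \cite[Example~4.3]{CK}, up to a linear change of the~$\xi_l$. Hence $\jj(B,n)\simeq JP(m,n)$ for every transitive structure.

Suppose that $\OO=U(\dd)^*$. The vector fields $x\mapsto x\partial$, $\partial\in\dd$, are exactly those that commute with the left action of $\dd$, and they freely generate the $\OO$-module of all vector fields. By Lemma~\ref{duality} and \eqref{ann}, Jacobi pairs on $\dd$ are therefore the same as $\dd$-invariant transitive Jacobi structures on~$\OO$. Comparing \eqref{Jn} with \eqref{JB}, we obtain an isomorphism of $U(\dd)$-module algebras
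\begin{equation}\label{annJ}
(J_n(r,s)^\vee)^*\simeq\jj(B,n),
\end{equation}
where $\dd$ acts on $\OO$ from the left and annihilates $z$, $\theta$ and the~$\eta_l$.

Let $\mathfrak s_n$ be the $(n+1)$-dimensional Jordan algebra of a non-degenerate symmetric form on~$\Bbbk^n$. It is semisimple. We use the following published results.

\begin{itemize}
\item[(J1)] \cite[Theorem~4.7]{CK} The infinite-dimensional simple linearly compact Jordan superalgebras are exactly $JP(m,n)$ with $m\ge1$ and $n\geq0$, $JCK$, and~$JS$. They are pairwise non-isomorphic. The first two types are unital. We have $JCK_{\bar0}=\Bbbk[[t]]\otimes\mathfrak s_3$ and $JS_{\bar0}=\Bbbk[[t]]$, and the identity of $JS_{\bar0}$ acts on $JS_{\bar1}$ as~$\frac12$.
\item[(J2)] \cite[Corollary~1.7]{KR} The continuous derivations of $\jj(B,n)$ form the space
\[
\mathfrak w+\ad A_2+A_{-1}\partial_\theta .
\]
Here $\ad a=\{a,\cdot\}$ annihilates $\theta$, and $\mathfrak w$ is the Lie algebra of continuous Poisson derivations of $B$ of degree zero, extended by zero on $\theta$ and the~$\eta_l$. (In the notation of \cite{KR}, $\ad A_2$ is $H(m,n)$ or $K(m,n)$. The additional Euler derivation for even $m$ belongs to~$\mathfrak w$.)
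\item[(J3)] \cite[Theorem~3.9]{KR} A simple finite Jordan conformal superalgebra is isomorphic to a current superalgebra over a simple finite-dimensional one, to $J_n$, to $JCK_4$, or to~$JS_1$. The last three have annihilation algebras $JP(1,n)$, $JCK$ and $JS$, respectively.
\end{itemize}

Let $\Gr^i$ be the span of the monomials of degree $i$ in the $\eta_l$, with $\Gr^i=0$ for $i<0$. By (J2), the continuous even derivations of $\jj(B,n)$ form the direct sum $\mathfrak w\oplus\NN$, where
\begin{equation}\label{der}
\NN=\bigoplus_{j\ge1}\NN^j,\qquad
\NN^j=\ad\bigl(B_{2-2j}\Gr^{2j}\bigr)\oplus B_{2-2j}\Gr^{2j-3}\partial_\theta .
\end{equation}
Only finitely many $\NN^j$ are non-zero. As a $\mathfrak w$-module, $\NN^j$ is a direct sum of copies of $B_{2-2j}$. The Leibniz rule gives
\[
[\NN^i,\NN^j]\subseteq\NN^{i+j-1}\oplus\NN^{i+j},\qquad \NN/\NN^{\ge2}\simeq\OO\otimes\mathfrak{so}_n .
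\]

\subsection{Proof of the classification}

\begin{lemma}\label{transitive}
Let $K=U(\dd)\#\Bbbk[\Gamma]$, and let $D$ be a $K$-coalgebra that embeds into a finitely generated free $K$-module. Suppose that $\jj=D^*$ is $JP(m,n)$, $JCK$ or $JS$, and put $m=1$ in the last two cases. Then $\Gamma$ is finite, $\dim\dd=m$, and $D$ is a finitely generated torsion-free $U(\dd)$-module. For $\jj=\jj(B,n)$, the action of $\dd$ on $\OO$ through $\mathfrak w$ identifies $\OO$ with $U(\dd)^*$.
\end{lemma}

\begin{proof}
We first show that $\jj_{\bar0}$ has a closed nilpotent ideal $\mathfrak n$ such that $\jj_{\bar0}/\mathfrak n=\OO\otimes\mathfrak s$, with $\mathfrak s$ one of the $\mathfrak s_n$, and that continuous even derivations preserve both $\mathfrak n$ and $\OO\otimes1$. For $JCK$ and $JS$ take $\mathfrak n=0$; then $\OO$ is the centre of~$\jj_{\bar0}$. For $\jj(B,n)$, give weight $0$ to $\OO$, weight $1$ to each $\xi_l$, and weight $-1$ to~$\vartheta$. By \eqref{JB}, the weight of each term of a product is at least the sum of the weights of the factors. So we can take for $\mathfrak n$ the part of $\jj_{\bar0}$ of positive weight, and then $\mathfrak s=\mathfrak s_n$. By \eqref{der}, all continuous even derivations preserve $\mathfrak n$, and $\NN$ annihilates $\OO$ modulo~$\mathfrak n$.

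Let $\mathfrak r\subseteq\jj_{\bar0}$ be the preimage of $\mm\otimes\mathfrak s$. It is pronilpotent with semisimple quotient, so it is the intersection of the maximal open ideals of~$\jj_{\bar0}$. The annihilator $F\subseteq D$ of $\mathfrak r+\jj_{\bar1}$ is thus non-zero, finite-dimensional and $\Gamma$-stable. Since $D$ embeds into a free $\Bbbk[\Gamma]$-module, $\Gamma$ is finite.

Each $\partial\in\dd$ induces a vector field on~$\OO$. If this field vanishes at the origin, then $\partial$ preserves $\mathfrak r$, and hence~$F$. As $D$ embeds into a free module over the domain $U(\dd)$, this forces $\partial=0$. Therefore $\dd$ embeds into the tangent space at the origin, and $\dim\dd\le m$. It follows that $U(\dd)$ is Noetherian and that $D$ is finitely generated over it.

The submodule $D'\subseteq D$ dual to $\OO\otimes\mathfrak s$ is finitely generated too. So the space $(\OO\otimes\mathfrak s)^\dd=(D'/D'\dd)^*$ is finite-dimensional. By the formal Frobenius theorem, $\OO^\dd$ is a power series ring in $m-\dim\dd$ variables. Hence $\dim\dd=m$. The map $\OO\to U(\dd)^*$ sending $x$ to $h\mapsto(hx)(0)$ is a $\dd$-equivariant homomorphism of power series rings. It is bijective on cotangent spaces, so it is an isomorphism.
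\end{proof}

\begin{lemma}\label{gauge}
In the situation of Lemma~\ref{transitive}, let $\jj=\jj(B,n)$. Then $D\simeq J_n(r,s)^\vee$ as a $U(\dd)$-coalgebra, for some Jacobi pair $(r,s)$ on~$\dd$.
\end{lemma}

\begin{proof}
Write the action of $\partial\in\dd$ as $w_\partial+\nu(\partial)$, with $w_\partial\in\mathfrak w$ and $\nu(\partial)\in\NN$. Since $\NN$ is an ideal, $\partial\mapsto w_\partial$ is a homomorphism. By Lemma~\ref{transitive}, it identifies $\OO$ with $U(\dd)^*$. In particular, $H^1(\dd,\OO)=0$; this is the formal Poincar\'e lemma.

The map $\partial\mapsto z^{-1}w_\partial(z)$ is a cocycle, so it equals $w_\partial(x)$ for some $x\in\mm$. Replacing $z$ by $e^{-x}z$, we may assume that $w_\partial(z)=0$. Then each $\NN^j$ is a direct sum of copies of the $\dd$-module~$\OO$.

We now remove $\nu$ by conjugating with automorphisms $\exp y$, where $y\in\mm\NN^1$ or $y\in\NN^j$ with $j\geq2$. These exponentials converge, because every such $y$ raises the sum of the $\mm$-adic order and the degree in the $\xi_l$ by at least one. The form $\nu$ satisfies
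\begin{equation}\label{MC}
[w_\partial,\nu(\partial')]-[w_{\partial'},\nu(\partial)]+[\nu(\partial),\nu(\partial')]=\nu([\partial,\partial']).
\end{equation}
Modulo $\NN^{\ge2}$, this says that $\nu$ is a flat $\mathfrak{so}_n$-connection on the formal disc. Such a connection is trivialized by a gauge transformation equal to $1$ at the origin, that is, by $\exp y$ with $y\in\mm\otimes\mathfrak{so}_n$. Regard $y$ as an element of $\mm\NN^1$. After conjugating by the automorphism $\exp y$ of $\jj$, we have $\nu(\dd)\subseteq\NN^{\ge2}$.

Suppose that $\nu(\dd)\subseteq\NN^{\ge j}$ with $j\ge2$. Then $[\NN^{\geq j},\NN^{\geq j}]\subseteq\NN^{\geq j+1}$, so by \eqref{MC} the component of $\nu$ in $\NN^j$ is a cocycle. It equals $[w_\partial,y]$ for some $y\in\NN^j$. Conjugation by $\exp y$ moves $\nu(\dd)$ into $\NN^{\ge j+1}$. None of these conjugations changes $w_\partial$, and after finitely many steps $\nu=0$.

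Now $\dd$ acts by Poisson derivations of $B$ which annihilate~$z$. Therefore the Jacobi structure determined by $z$ is $\dd$-invariant, and it comes from a Jacobi pair. The lemma follows from \eqref{annJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\dd$ and $\Gamma$ be as in the statement, and put $U=U(\dd)$ and $K=U\#\Bbbk[\Gamma]$. Let $Q$ be a $U$-pseudo-superalgebra which is free of finite rank, and let $D=Q^\vee$. The formula
\[
\langle q,d\gamma\rangle=\gamma^{-1}\langle\gamma q,d\rangle\gamma
\]
gives a bijection between compatible actions of $\Gamma$ on $Q$ and extensions of the $U$-coalgebra $D$ to a $K$-coalgebra. Under the identification $\Cur_U^HQ=\Hom_U(D,H)$, the group acts by $(\gamma b)(d)=b(d\gamma)\gamma^{-1}$. Hence
\begin{equation}\label{inv}
(\Cur_U^HQ)^\Gamma=\Hom_K(D,H).
\end{equation}
By averaging over $\Gamma$, the $K$-module $D$ is projective.

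If $Q$ is on the list, then $\jj=D^*$ is a simple linearly compact Jordan superalgebra, by \eqref{annJ}, (J1) and~(J3). The pair $(K,\jj)$ satisfies condition (a) of Definition~\ref{adm} in case~(1), and condition (b) in cases (2) and~(3). So \eqref{inv} equals $P(K,\jj)$. By Proposition~\ref{main}(i), it is a simple finite Jordan pseudo-superalgebra. The uniqueness of the triple is Proposition~\ref{main}(ii).

Conversely, let $J$ be a simple finite Jordan pseudo-superalgebra. By Lemma~\ref{maxideal}, applied to $(J^\vee)^*$, the coalgebra $J^\vee$ has a minimal non-zero subcoalgebra~$D$. It is simple by Lemma~\ref{simpledual}. Put $\jj=D^*$ and $K=\St(D)=U(\dd)\#\Bbbk[\Gamma]$. By Proposition~\ref{embed}, $D$ embeds into a finitely generated free $K$-module. By (J1), there are three cases.

If $\dim\jj<\infty$, then $\dim K<\infty$ by~(H2). So $\dd=0$, the group $\Gamma$ is finite, and $D=Q^\vee$ with $Q=\jj$.

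If $\jj\simeq JP(m,n)$, then Lemmas~\ref{transitive} and~\ref{gauge} show that $\Gamma$ is finite, $\dim\dd=m$, and $D\simeq Q^\vee$ with $Q=J_n(r,s)$.

If $\jj\simeq JS$ or $JCK$, then by Lemma~\ref{transitive} the group $\Gamma$ is finite, $U=\Bbbk[\partial]$, and $D$ is free of finite rank over~$U$. Proposition~\ref{main}(i), applied with $U$ in place of both $H$ and $K$, shows that $Q=\Hom_U(D,U)$ is a simple finite Jordan conformal superalgebra with annihilation algebra~$\jj$. A current superalgebra has a non-simple annihilation algebra, and $\jj\not\simeq JP(1,n)$. By (J3), $Q\simeq JS_1$ or $Q\simeq JCK_4$.

In each case $Q$ is on the list and carries a compatible action of $\Gamma$, so the pair $(K,\jj)$ is admissible. Proposition~\ref{main}(iii) and \eqref{inv} give $J\simeq(\Cur_U^HQ)^\Gamma$.
\end{proof}

\begin{proposition}\label{iso}
The $U(\dd)$-pseudo-superalgebras $J_n(r,s)$ and $J_{n'}(r',s')$ are isomorphic if and only if $n=n'$ and $(r,s)$ is a non-zero scalar multiple of $(r',s')$.
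\end{proposition}

\begin{proof}
Replacing $z$ by $\mu z$, $\mu\in\Bbbk^\times$, multiplies $(r,s)$ by~$\mu^2$. This proves sufficiency.

Conversely, let $f$ be an isomorphism. Comparing ranks gives $n=n'$. Use the weights from the proof of Lemma~\ref{transitive}. The even generators of positive weight span the largest nilpotent ideal of the even part, and the quotient is $\Cur\mathfrak s_n$. By Lemma~\ref{induced}(ii), applied to the simple summands of $\mathfrak s_n$, the sum of the simple subcoalgebras of $(\Cur\mathfrak s_n)^\vee$ is~$\mathfrak s_n^*$. So the automorphism of $\Cur\mathfrak s_n$ induced by $f$ comes from an automorphism of~$\mathfrak s_n$. The latter fixes $1$ and preserves~$\Bbbk^n$. Thus $f$ respects the projection $p$ of the even part onto $U\cdot1$ along the other generators.

By \eqref{Jn}, the kernel of the pairing $(\id\otimes_Up)(a*b)$ on the odd part is spanned over $U$ by the generators other than~$\vartheta$. The units of $U$ are scalars, so $f(\vartheta)=\mu\vartheta$ modulo this kernel, with $\mu\in\Bbbk^\times$. Comparing the products $\vartheta*\vartheta$ gives $(r,s)=\mu^2(r',s')$.
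\end{proof}

\begin{remark}
Over a field $\Bbbk$ which is not algebraically closed, Theorems~\ref{thmA} and~\ref{thmB} describe the simple objects up to forms, under the same assumptions on the characteristic. Indeed, a simple finite commutative $P$ is an irreducible module over the algebra generated by $H$, the parity operator and the operators $a\circ_x$. The commutant $F$ of this algebra is the centroid of~$P$. It is a field, because the Fourier coefficients generate~$P$. For each $b$, the Fourier coefficients of $P*b$ span a finite-dimensional $F$-stable space, so $[F:\Bbbk]<\infty$. By the density theorem, $\bar F\otimes_FP$ is a simple finite pseudo(super)algebra over $\bar F\otimes H$, where $\bar F$ is an algebraic closure of~$F$.
\end{remark}

\end{document}
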